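\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\title{Covariants of three matrices\\
and the counter--examples to\\
Mulmuley's strong saturation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self--contained proof of the theorem of Briand, Orellana and
Rosas that disproves Mulmuley's strong saturation conjecture for the Kronecker
coefficients. The coefficients in question count covariants of three
$2\times 2$ matrices. Evaluation at a single triple of matrices bounds their
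number from above, and products of six determinants attain the bound. No
earlier formula for two--row Kronecker coefficients is used. The proof also
explains the failure of saturation: the quaternion group fixes a non--zero
binary form in every even degree except $2$.
\end{abstract}

\section{Introduction}

The \emph{Kronecker coefficient} $g_{\mu,\nu}^{\lambda}$ is the multiplicity of
the irreducible representation of a symmetric group labelled by $\lambda$ in
the tensor product of those labelled by $\mu$ and $\nu$. As a step towards
deciding efficiently whether it vanishes, Mulmuley \cite{GCT6} proposed a
saturation hypothesis, now called \textbf{strong SH}, on the stretched
coefficients $g_{N\mu,N\nu}^{N\lambda}$. Briand, Orellana and Rosas \cite{BOR}
refuted it by computing these coefficients exactly for an infinite family of
triples (Theorem~\ref{thm:main} below).

Their proof starts from a theorem of Rosas \cite{Rosas}, which expresses the
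coefficient as a difference between numbers of lattice points in two truncated
rectangles. One rectangle is reflected onto the other, the overlap is
cancelled, and the remaining points are counted according to parity. The result
can also be read off from a formula of Brown, van Willigenburg and Zabrocki
\cite{BvWZ}, which is proved by induction, through a signed recurrence and a
case taken from \cite{GWXZ}. Other general formulas that cover the family
come from vector partition functions \cite{MRS}, cluster algebras \cite{FX} and
rigged configurations \cite{LP}. On each of these routes, most of the work lies
in establishing the general formula.

We prove the theorem directly. The only input from representation theory is the
textbook description of a Kronecker coefficient as the dimension of a space of
polynomials. This dimension is found by putting three $2\times2$ matrices in
normal form and writing down a basis. There is no alternating sum, no lattice
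point count and no induction.

Section~\ref{sec:prelim} introduces the covariants and states the theorem, and
Section~\ref{sec:proof} proves it. Section~\ref{sec:explain}, on which the proof
does not depend, interprets the answer and identifies the earlier work closest
to our argument.

\section{Preliminaries and Main Result}\label{sec:prelim}

\subsection{Kronecker coefficients and covariants}

Let $W$ be the space of complex $2\times2$ matrices. We consider two kinds of
\emph{moves} on triples $A=(A_1,A_2,A_3)\in W^3$. For $g,h\in SL_2(\CC)$, the
triple $gAh^{-1}$ has terms $gA_th^{-1}$. For an invertible upper triangular
$3\times3$ matrix $b$, the triple $Ab$ has terms $\sum_{s\le t}b_{st}A_s$. Thus
we may rescale any term, or add to it a combination of the earlier terms.

Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a partition, possibly with
trailing zeros, and let $x\in\CC^2$ be a column vector with entries $x_1,x_2$.
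A \emph{covariant of shape $\lambda$ and order $d$} is a polynomial $F(A;x)$,
homogeneous of degree $d$ in $x$, such that for all $g$, $h$, $b$ as above
\begin{align}
F(gAh^{-1};hx)&=F(A;x),\label{eq:inv}\\
F(Ab;x)&=b_{11}^{\lambda_1}b_{22}^{\lambda_2}b_{33}^{\lambda_3}\,F(A;x).
\label{eq:tri}
\end{align}
These covariants form a vector space $\Cov(\lambda,d)$. When covariants are
multiplied, their shapes add and so do their orders. The following fact is
standard.

\begin{lemma}\label{lem:dictionary}
If $\lambda_1+\lambda_2+\lambda_3=2n$ and $0\le N\le n$, then
$g_{(n,n),(n+N,n-N)}^{\lambda}=\dim\Cov(\lambda,2N)$.
\end{lemma}

\begin{proof}
Write $S_\lambda$ for the Schur functors. The Cauchy decomposition and
Schur--Weyl duality \cite[I.4 and I.7]{Macdonald} give
\[
\CC[W^3]=\bigoplus_{\lambda}S_\lambda(W^*)\otimes S_\lambda(\CC^3),
\qquad
S_\lambda(\CC^2\otimes\CC^2)=\bigoplus_{\mu,\nu}
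g_{\mu,\nu}^{\lambda}\;S_\mu(\CC^2)\otimes S_\nu(\CC^2).
\]
Condition \eqref{eq:tri} selects the highest weight line of $S_\lambda(\CC^3)$.
So $\Cov(\lambda,2N)$ is the space of $SL_2\times SL_2$--invariants in the tensor
product of $S_\lambda(W^*)$ with the forms of degree $2N$ in $x$. For this group
$W^*\cong\CC^2\otimes\CC^2$, and for $SL_2$ the module
$S_\mu(\CC^2)\cong\Sym^{\mu_1-\mu_2}(\CC^2)$ is irreducible and self--dual. By
Schur's lemma only the summands with $\mu_1-\mu_2=0$ and $\nu_1-\nu_2=2N$
contribute, and each copy contributes one dimension.
\end{proof}

\subsection{Six determinants}

Let $\langle X,Y\rangle=\frac12\left(\det(X+Y)-\det X-\det Y\right)$ be the
symmetric bilinear form on $W$ attached to the determinant. Put
$D_r=\det\left(\langle A_s,A_t\rangle\right)_{s,t\le r}$ for $r=1,2,3$, and
\[
P=\det\begin{pmatrix}A_1x&A_2x\end{pmatrix},\qquad
Q=\det\begin{pmatrix}A_1x&A_2x&A_3x\\
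\langle A_1,A_1\rangle&\langle A_1,A_2\rangle&\langle A_1,A_3\rangle
\end{pmatrix},\qquad
R=\det\frac{\partial(P,Q)}{\partial(x_1,x_2)}.
\]
(The matrix defining $Q$ is $3\times3$.) All six are covariants. Indeed, the
substitution in \eqref{eq:inv} fixes each $\langle A_s,A_t\rangle$ and
multiplies each $A_tx$ by $g$. Hence it fixes $D_r$, $P$ and $Q$, and it fixes
the Jacobian $R$ by the chain rule. The substitution in \eqref{eq:tri} acts on
the matrices defining $D_r$, $P$ and $Q$ by triangular row and column
operations, which gives the shapes in the table below. The shape of $R$ is the
sum of the shapes of $P$ and $Q$.

The last line of the table gives the values at the triple $E=(E_1,E_2,E_3)$,
where
\[
E_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
E_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The Gram matrix of this triple is $\mathrm{diag}(1,-1,-1)$.
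\begin{equation}\label{eq:table}
\begin{array}{l|cccccc}
 &D_1&D_2&D_3&P&Q&R\\ \hline
\text{shape}&(2,0,0)&(2,2,0)&(2,2,2)&(1,1,0)&(2,1,1)&(3,2,1)\\
\text{order}&0&0&0&2&2&2\\
\text{value at }E&1&-1&1&-2x_1x_2&x_1^2+x_2^2&4(x_1^2-x_2^2)
\end{array}
\end{equation}

\subsection{The counter--examples to the hypothesis strong SH}

The function $N\mapsto g_{N\mu,N\nu}^{N\lambda}$ is a quasipolynomial
\cite{GCT6}. According to \textbf{strong SH}, if it vanishes at $N=1$, then it
vanishes on the whole residue class of $1$ modulo its period. The main theorem
of \cite{BOR} exhibits stretching functions whose only zero is $N=1$.

\begin{theorem}[Briand, Orellana and Rosas]\label{thm:main}
For integers $i>j>0$ and $k>2i+j$, consider the partitions
\[
\alpha=(k,k),\qquad\beta=(k+1,k-1),\qquad\gamma=(2k-2i-2j,\,2i,\,2j).
\]
For every positive integer $N$,
\[
g_{N\alpha,N\beta}^{N\gamma}=
\begin{cases}
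N/2+1&\text{if $N$ is even,}\\
(N-1)/2&\text{if $N$ is odd.}
\end{cases}
\]
This coefficient is therefore zero for $N=1$ and positive for every $N>1$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that a covariant is determined by its value at $E$.

\begin{lemma}\label{lem:evaluation}
If $F$ is a covariant and the binary form $F(E;x)$ is zero, then $F=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} and \eqref{eq:tri}, $F(A;x)$ is the zero form for every $A$
that can be moved to $E$. The condition $D_1D_2D_3\ne0$ is preserved by the
moves and holds on a dense subset of $W^3$. So it suffices to move to $E$ any
triple that satisfies it.
\begin{enumerate}
\item We have $\det A_1=D_1\ne0$. Rescale $A_1$ to have determinant $1$, and
multiply the triple on the left by $A_1^{-1}$. Now $A_1=E_1$.
\item Subtract a multiple of $A_1$ from $A_2$ to make it traceless. Then
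$\langle A_1,A_2\rangle=0$, so $\det A_2=D_2\ne0$. Rescale $A_2$ to have
eigenvalues $\pm1$, and conjugate the triple to get $A_2=E_2$.
\item Subtract a combination of $A_1$ and $A_2$ from $A_3$ to get
$A_3=\left(\begin{smallmatrix}0&y\\z&0\end{smallmatrix}\right)$. Then
$yz=D_3\ne0$. Conjugation by $\mathrm{diag}(w,w^{-1})$, with $w^4=z/y$, fixes
$A_1$ and $A_2$ and makes the two non--zero entries of $A_3$ equal. Rescale to
get $A_3=E_3$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=N\gamma$. The hypotheses on $i$, $j$, $k$ imply that
\begin{equation}\label{eq:gaps}
\lambda_1-\lambda_2,\quad\lambda_2-\lambda_3,\quad\lambda_3
\qquad\text{are even and at least $N$.}
\end{equation}
By Lemma~\ref{lem:dictionary} with $n=Nk$, we have
$g_{N\alpha,N\beta}^{N\gamma}=\dim\Cov(\lambda,2N)$. Let $\eps\in\{0,1\}$ be the
parity of $N$, and let
\[
M=\{\,m\text{ even}\;:\;\eps\le m\le N\,\}.
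\]
This set has $N/2+1$ elements if $N$ is even and $(N-1)/2$ elements if $N$ is
odd. We show that $\dim\Cov(\lambda,2N)=|M|$.

\medskip
\noindent\emph{Upper bound.} Let $F\in\Cov(\lambda,2N)$ and write
\[
f(x)=F(E;x)=\sum_{m=-N}^{N}c_m\,x_1^{N+m}x_2^{N-m}.
\]
Let $h$ be $\sqrt{-1}\,E_2$ or $\sqrt{-1}\,E_3$. Then $\det h=1$, and conjugation
by $h$ only changes the sign of one term of $E$. Since the parts of $\lambda$
are even, \eqref{eq:tri} and then \eqref{eq:inv} give
\begin{equation}\label{eq:quaternion}
f(hx)=F(hEh^{-1};hx)=f(x).
\end{equation}
For the first choice of $h$ this says that $c_m=(-1)^mc_m$. For the second it
says that $c_{-m}=(-1)^Nc_m$, which forces $c_0=0$ when $N$ is odd. Thus $f$ is
determined by the coefficients $c_m$ with $m\in M$. By
Lemma~\ref{lem:evaluation}, $\dim\Cov(\lambda,2N)\le|M|$.

\medskip
\noindent\emph{Lower bound.} Let $m\in M$. By \eqref{eq:table}, the covariant
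$P^{N-m}Q^{m-\eps}R^{\eps}$ has order $2N$ and shape $(N+\eps+m,\;N+\eps,\;m)$.
For this shape the three numbers in \eqref{eq:gaps} are $m$, $N+\eps-m$ and $m$,
which are even and at most $N$. Multiplication by $D_r$ raises the $r$--th of
these numbers by $2$ and leaves the other two unchanged. Hence
\[
F_m=P^{N-m}\,Q^{m-\eps}\,R^{\eps}\;
D_1^{(\lambda_1-\lambda_2-m)/2}\,
D_2^{(\lambda_2-\lambda_3-N-\eps+m)/2}\,
D_3^{(\lambda_3-m)/2}
\]
has nonnegative integer exponents and lies in $\Cov(\lambda,2N)$. By
\eqref{eq:table} again, the highest power of $x_1$ dividing $F_m(E;x)$ is
$x_1^{N-m}$. These powers are distinct, so the $F_m$ are linearly independent
and $\dim\Cov(\lambda,2N)\ge|M|$.
\end{proof}

\begin{remark}\label{rem:general}
Only \eqref{eq:gaps} was used. So the $F_m$ are a basis of $\Cov(\lambda,2N)$,
and $g_{(n,n),(n+N,n-N)}^{\lambda}=|M|$, for every partition
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $2n$ that satisfies
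\eqref{eq:gaps}. This value is a case of the formula in \cite{BvWZ}.
\end{remark}

\section{Kronecker coefficients from the quaternion group}\label{sec:explain}

\subsection{Why saturation fails}

The two matrices $h$ in \eqref{eq:quaternion} generate the quaternion group $H$
of order $8$. Since our two bounds agree, evaluation at $E$ is an isomorphism
from $\Cov(N\gamma,2N)$ onto the space of $H$--invariant binary forms of degree
$2N$. This is why the answer does not involve $i$, $j$ or $k$.

The values $p$, $q$, $r$ of $P$, $Q$, $R$ at $E$ are a basis of the binary
quadratic forms, and $H$ acts on them by its three non--trivial linear
characters. So no non--zero quadratic form is invariant, which accounts for the
zero at $N=1$. On the other hand $p^2$ and $pqr$ are invariant, and their
products supply a non--zero invariant for every $N\ge2$.

\subsection{Relation to earlier work}

The invariants of $H$ go back to Klein \cite{Klein}. Comparing a multiplicity
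with the invariants of a generic stabilizer is also a known idea. It underlies
the stability theorems of Sato \cite{Sato} and Kitagawa \cite{Kitagawa}, which
treat sufficiently large highest weights. For symmetric pairs, such as the pair
$SO_4\subset SL_4$ implicit here, Kostant \cite{Kostant} gives a branching law
in the same spirit. None of these results is used above: the explicit covariants
$F_m$ show directly that the bound is attained for every $N$.

The six covariants are not new either. The algebra of highest weight vectors for
$2\times2\times3$ tensors has thirteen generators, described by Fei and Xue
\cite{FX} and by Huang, Lee and Pand\v{z}i\'c \cite{HLP}. Our $P$, $Q$, $R$,
$D_1$, $D_2$, $D_3$ have the weights of the generators $u_2$, $u_7$, $u_{11}$,
$u_4$, $u_9$, $u_{13}$ of \cite{FX}. The shapes of the products
$P^{N-m}Q^{m-\eps}R^{\eps}$ also appear, as shifts of partitions, in the formula
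of \cite{BvWZ}. The contribution of the present paper is the short argument that
joins the two ingredients. The upper bound from Lemma~\ref{lem:evaluation} makes
it unnecessary to know generators or relations for the algebra, or any general
formula for its Hilbert function.

\end{document}
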